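\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\cF}{\mathfrak{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Covering balls by cosets of many subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

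\begin{abstract}
We show that cosets of many infinite index subgroups can cover a ball exponentially more efficiently than cosets of any one of them. We construct a finitely generated group in which the ball of radius $r$ requires $r^{2-o(1)}$ cosets of infinite index, and exponentially many if the subgroup is fixed. We also prove that the coset covering function of the Grigorchuk group is linear. This solves two of the three problems posed by Gorokhovsky, Matte Bon and Tamuz. In addition, we characterize the groups with polynomially bounded coset covering function by an isoperimetric condition, and prove a lower bound of order $r/\log r$, in every group, for subgroups whose pro-$p$ closures have infinite index.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite group with a finite symmetric generating set $S$, and let $B_r$ be the ball of radius $r$ in the word metric. By a lemma of B.~H.~Neumann \cite{Neumann}, $G$ is not a finite union of cosets of infinite index subgroups. Gorokhovsky, Matte Bon and Tamuz \cite{GMT} quantified this through the \emph{coset covering function} $\cC_{G,S}(r)$, the least number of such cosets whose union contains $B_r$. They proved that it is always at least $\sqrt r/(4|S|)$, that it is linear for groups with a cautious random walk, and that it is exponential for groups with property (T).

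In all the groups for which they determine $\cC_{G,S}$, one subgroup does as well as many. More precisely, let $\cD_{G,S}(r)$ be the least number of cosets of a \emph{single} infinite index subgroup that cover $B_r$. This is the least volume of a ball of radius $r$ in an infinite connected Schreier graph of $G$. Clearly $\cC_{G,S}\le\cD_{G,S}$, and \cite[Question 1.2]{GMT} asks whether this inequality can be asymptotically strict.\footnote{This is the question as introduced in the text of \cite{GMT}. The ratio in its displayed form appears to be inverted.} A negative answer would identify the coset covering function with the growth of Schreier graphs, and would make it at least linear in every group. Our first result shows that the two invariants can be exponentially far apart.

\begin{maintheorem}\label{thm:gap}
There are an infinite, finitely generated group $(\Gamma,S)$ and constants $c_1,c_2>0$ such that for all $r\ge2$,
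\[
c_1\frac{r^2}{(\log r)^2}\le \cC_{\Gamma,S}(r)\le c_2r^2
\qquad\text{and}\qquad
\cD_{\Gamma,S}(r)\ge e^{c_1r}.
\]
\end{maintheorem}

The group $\Gamma$ is explicit. It is generated by prefix replacements, in the spirit of Thompson's group $V$ and of Nekrashevych's full groups \cite{Nek}. Lower bounds on the growth of actions have been obtained for full groups by Matte Bon \cite{MB}, and for solvable groups by Le Boudec and Matte Bon \cite{LBMB}, through the study of confined subgroups. Those bounds concern the largest ball of a given radius, whereas $\cD$ involves the smallest one. We use instead large alternating subgroups in which every $3$-cycle is short.

The upper bound in Theorem \ref{thm:gap} has a general explanation: on the polynomial scale, the coset covering function measures the isoperimetry of Schreier graphs. Let $\cF_{G,S}(r)$ be the least size of a finite set $A\subseteq H\backslash G$, over all infinite index subgroups $H$, such that
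\[
|As\setminus A|<|A|/r\qquad\text{for all }s\in S.
\]
We put $\cF_{G,S}(r)=\infty$ if there is no such set.

\begin{maintheorem}\label{thm:folner}
For every infinite, finitely generated group $(G,S)$ and all $r,n\ge1$,
\[
\cC_{G,S}(r)\le\cF_{G,S}(r)^2,
\]
and
\[
\cF_{G,S}(r)\le4\,\cC_{G,S}(2n)\quad\text{whenever}\quad n>8|S|^2r^2\log\cC_{G,S}(2n).
\]
In particular, $\cC_{G,S}$ is polynomially bounded if and only if $\cF_{G,S}$ is.
\end{maintheorem}

The group $\Gamma$ has linear $\cF_{\Gamma,S}$, so the exponent $2$ cannot be lowered.

As a test case for their questions, the authors of \cite{GMT} ask for an estimate of the coset covering function of the Grigorchuk group \cite[Problem 1.3]{GMT}. Their linear bound does not apply to it, since an infinite group with a cautious random walk virtually surjects onto $\Z$. We determine the function up to a constant factor.

\begin{maintheorem}\label{thm:grig}
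Let $\cG$ be the first Grigorchuk group, with its standard generating set $S$. There is a constant $\delta>0$ such that for all $r$,
\[
\delta r\le\cC_{\cG,S}(r)\le r+1.
\]
\end{maintheorem}

The proof builds an uncovered element one level of the binary tree at a time. Its main ingredient is that acting at $k$ prescribed vertices of level $j$ costs only $O(2^jk^\gamma)$ generators, for some $\gamma<1$. The idea that two words can be lifted together more cheaply than separately is due to Leonov and Bartholdi, who used it to bound the growth of $\cG$ from below; see \cite{Bartholdi}. We need a version for words of very different lengths.

Finally, we prove an almost linear bound in all groups, under a hypothesis on the subgroups. It does not depend on the number of generators.

\begin{maintheorem}\label{thm:prop}
Let $(G,S)$ be a finitely generated group and $p$ a prime. Let $H_1,\dots,H_N$ be subgroups whose closures in the pro-$p$ topology have infinite index. If $B_r\subseteq H_1x_1\cup\dots\cup H_Nx_N$, then
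\[
r<2(p-1)N\lceil\log_p2N\rceil.
\]
\end{maintheorem}

Together with Claim \ref{clm:fg}, this shows that $\cC_{G,S}(r)$ has order at least $r/\log r$ for every infinite, finitely generated $p$-group whose finitely generated subgroups are closed in the profinite topology. The Gupta--Sidki $3$-group is an example, by a theorem of Garrido \cite{Garrido}. The proof adapts the polynomial method for hyperplane covers, as used for instance by Alon and F\"uredi \cite{AF}.

\subsection{Open questions}
We do not settle the remaining problem of \cite{GMT}, which asks whether $\liminf_r\cC_{G,S}(r)/r$ can vanish. Theorem \ref{thm:gap} shows that this cannot be excluded by a general comparison of $\cC$ with $\cD$. It also raises the following question.

\begin{question}
If $\cD_{G,S}$ is exponential, must $\cC_{G,S}(r)\ge r^{2-o(1)}$?
\end{question}

A more accessible case of the remaining problem may be the following.

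\begin{question}
Can the logarithm in Theorem \ref{thm:prop} be replaced by a constant depending on $p$ and $|S|$?
\end{question}

\section{Preliminaries}

Groups act on the right, and $|g|$ denotes word length. Cosets are right cosets. Since balls are symmetric, using left cosets would change neither $\cC$ nor $\cD$.

\begin{claim}\label{clm:fg}
If $B_r$ is covered by $N$ cosets of infinite index subgroups, then it is covered by at most $N$ cosets of finitely generated infinite index subgroups.
\end{claim}

\begin{proof}
Discard the cosets that miss $B_r$. Write each of the others as $Hx$, and replace $H$ by its subgroup generated by the finite set $H\cap B_rx^{-1}$.
\end{proof}

\subsection{Cosets in alternating groups}
We use three standard facts about a finite set $\Lambda$ of size $m\ge5$. Every element of $\Alt(\Lambda)$ is a product of at most $m$ three-cycles. Every proper subgroup of $\Alt(\Lambda)$ has index at least $m$. A family of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of these supports.

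\begin{claim}\label{clm:alt}
Let $N\ge1$ and $|\Lambda|=m\ge4N+2$. Let $H_0$ be a proper subgroup of $\Alt(\Lambda)$, and consider at most $N$ cosets of subgroups of $\Alt(\Lambda)$, none containing the identity. Then some $3$-cycle lies neither in $H_0$ nor in any of these cosets.
\end{claim}

\begin{proof}
For a subgroup $H$, let $\sim_H$ be the equivalence relation on $\Lambda$ generated by the supports of the $3$-cycles in $H$. By the third fact above, a $3$-cycle belongs to $H$ exactly when its support lies in one class.

Since $H_0$ is proper, some $a\in\Lambda$ has a $\sim_{H_0}$-class of size at most $m/2$. There are $(m-1)(m-2)$ cycles of the form $(a\,b\,x)$, and at most a quarter of them lie in $H_0$.

Now let $Z$ be the set of these cycles that lie in a given coset $Hg\ne H$, and let $(a\,b\,x)\in Z$. If another member $(a\,b\,y)$ of $Z$ sends $a$ to $b$, then $H$ contains
\[
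(a\,b\,x)(a\,b\,y)^{-1}=(b\,x\,y),
\]
so $b\sim_Hx$. In the same way, if another member of $Z$ sends $x$ to $a$, then $a\sim_Hb$. These cannot both happen, because $(a\,b\,x)\notin H$. Thus each member of $Z$ is determined by the image of $a$ or by the preimage of $a$, and $|Z|\le2(m-1)$. The claim follows since $2N(m-1)\le\frac12(m-1)(m-2)$.
\end{proof}

\subsection{Polynomial functions on $p$-groups}
Let $P$ be a finite $p$-group with a symmetric generating set $S$. For $f\colon P\to\F_p$ and $s\in S$, put $\partial_sf(g)=f(gs)-f(g)$. We say that $f$ has \emph{degree at most $m$} if $\partial_{s_0}\cdots\partial_{s_m}f=0$ for all $s_0,\dots,s_m\in S$. The following facts are classical.

\begin{claim}\label{clm:poly}
\begin{enumerate}
\item The degree of a product is at most the sum of the degrees.
\item The indicator of a coset of a subgroup of index $m$ has degree less than $m$.
\item A function of degree at most $r$ that vanishes on $B_r$ is zero.
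\end{enumerate}
\end{claim}

\begin{proof}
Part (1) follows by induction from
\[
\partial_s(ff')=(\partial_sf)f'+f(\partial_sf')+(\partial_sf)(\partial_sf').
\]
For (2), the functions on the coset space form an $m$-dimensional representation of $P$ over $\F_p$. Such a representation is unitriangular in some basis, so any product of $m$ operators $\partial_s$ vanishes on it. Part (3) is clear for $r=0$. For $r>0$, each $\partial_sf$ has degree at most $r-1$ and vanishes on $B_{r-1}$. By induction $f$ is constant, and hence zero.
\end{proof}

\subsection{The Grigorchuk group and its subgroups}\label{sec:grigprelim}
The group $\cG$ acts on the rooted binary tree. Let $\St(n)$ be the pointwise stabilizer of level $n$. We write an element of $\St(1)$ as the pair of its sections at the first level. The generators are the involution $a$ that exchanges the two halves of the tree, and
\[
b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
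\]
The set $\{1,b,c,d\}$ is a Klein four-group, and $a(g_0,g_1)a=(g_1,g_0)$. We use the following results. The first four can be found in \cite[Chapter VIII]{dlH}, and the last is a theorem of Grigorchuk and Wilson \cite{GW}.

\begin{itemize}
\item[(G1)] $\cG$ is a $2$-group, is transitive on each level, and $|\cG/\St(n)|\ge2^{2^{n-1}}$ for $n\ge1$.
\item[(G2)] $\cG=\sB\rtimes\sD$, where $\sB$ is the normal closure of $b$ and $\sD=\langle a,d\rangle$ is dihedral of order $8$.
\item[(G3)] The element $t=(ab)^2$ has order $8$, and its normal closure $K\le\sB$ has index $16$ in $\cG$. Moreover $K\times K\le K$, and $K/(K\times K)$ is generated by the image of $t$.
\item[(G4)] Every finite index subgroup contains some $\St(n)$.
\item[(G5)] Every finitely generated subgroup is closed in the profinite topology.
\end{itemize}

For a vertex $v$, let $K_v\le\cG$ be the copy of $K$ acting on the subtree below $v$, and let $t_v\in K_v$ be the copy of $t$. Let $K_j$ be the direct product of the groups $K_v$ over the vertices of level $j$. The $K_j$ form a decreasing sequence of finite index normal subgroups. By (G3), $K_j/K_{j+1}$ is an abelian $2$-group generated by the images of the $t_v$ of level $j$.

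\begin{claim}\label{clm:index}
There is an integer $\kappa\ge0$ such that $[HK:HK_j]\ge2^{j-\kappa}$ for every $j\ge0$ and every finitely generated subgroup $H\le\cG$ of infinite index.
\end{claim}

\begin{proof}
Since $K$ is a finitely generated torsion group, $[K,K]$ has finite index. By (G4) it contains $K_\lambda$ for some $\lambda$. Hence $K_{i+\lambda}\le[K_i,K_i]$ for all $i$.

Let $m=[\cG:HK_j]$, let $R$ be the normal core of $HK_j$, and let $n$ be maximal with $R\le\St(n)$. The group $\cG/R$ is a $2$-subgroup of $\Sym(m)$, so its order is less than $2^m$. By (G1), $m\ge2^{n-1}$.

Some $g\in R$ moves a vertex $v$ of level $n+1$. For $x,y\in K_v$, the element $g^{-1}xg$ commutes with $K_v$, so $R$ contains $[x^{-1}g^{-1}xg,y]=[x^{-1},y]$. By transitivity, $R\ge[K_{n+1},K_{n+1}]\ge K_i$, where $i=n+1+\lambda$.

Suppose that $j\ge i+\lambda$. From $K_i\le HK_j$ we get
\[
K_i=(H\cap K_i)K_j=(H\cap K_i)[K_i,K_i].
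\]
A subgroup of a finite $2$-group that surjects onto the abelianization is the whole group. Therefore $K_i\le HK_l$ for all $l\ge i$. But $\bigcap_lHK_l=H$ by (G4) and (G5), so $H$ has finite index, a contradiction.

Thus $j\le n+2\lambda$ and $m\ge2^{j-2\lambda-1}$. As $[\cG:K]=16$, we may take $\kappa=2\lambda+5$.
\end{proof}

\section{Proofs}

We begin with Theorem \ref{thm:folner}. The first inequality comes from the observation that a short word cannot move a set with small boundary entirely off itself. The second combines the random walk of \cite{GMT} with the standard argument of Nash and Cheeger that extracts a set of small boundary from a slowly spreading walk.

\begin{proof}[Proof of Theorem \ref{thm:folner}]
Let $A\subseteq H\backslash G$ realize $\cF_{G,S}(r)$. If $g=s_1\cdots s_k$ with $k\le r$, then
\[
|Ag\setminus A|\le\sum_{i=1}^k|As_i\setminus A|<|A|.
\]
So $xg=y$ for some $x,y\in A$. Each of the $|A|^2$ sets $\{g:xg=y\}$ is a coset of a conjugate of $H$. This proves the first inequality.

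For the second, let $N=\cC_{G,S}(2n)$. Consider the random walk that stays put with probability $1/2$ and otherwise multiplies by a uniform element of $S$. At time $2n$ it lies in $B_{2n}$, so it gives probability at least $1/N$ to a coset of some infinite index subgroup $H$. Let $P$ be its Markov operator on $\ell^2(H\backslash G)$. It is self-adjoint with $0\le P\le1$, and $\langle P^n\delta_x,P^n\delta_y\rangle\ge1/N$ for some $x,y$. After exchanging $x$ and $y$ if necessary, $\|P^n\delta_x\|^2\ge1/N$. Hence there is $k<n$ for which $f=P^k\delta_x$ satisfies
\[
\|Pf\|^2\ge N^{-1/n}\|f\|^2\qquad\text{and}\qquad\|f\|^2\ge1/N.
\]
Its Dirichlet energy is
\begin{align*}
\cE(f)&=\frac1{4|S|}\sum_{z,s}\bigl(f(zs)-f(z)\bigr)^2=\langle f,(1-P)f\rangle\\
&\le\|f\|^2-\|Pf\|^2\le\frac{\log N}{n}\|f\|^2.
\end{align*}
Put $\psi=(f-\|f\|^2/4)_+$. Since $f$ is a probability vector, $|\supp\psi|\le4N$. Summing the inequality $\psi^2\ge f^2-f\|f\|^2/2$ gives $\|\psi\|^2\ge\|f\|^2/2$. Also $\cE(\psi)\le\cE(f)$. By the Cauchy--Schwarz inequality,
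\[
\sum_{z,s}|\psi(zs)^2-\psi(z)^2|\le4|S|\sqrt{\cE(\psi)}\,\|\psi\|\le4|S|\sqrt{\frac{2\log N}{n}}\,\|\psi\|^2.
\]
Integrating over the level sets of $\psi^2$, we find a non-empty $A\subseteq\supp\psi$ with
\[
\sum_{s\in S}2|As\setminus A|\le4|S|\sqrt{\frac{2\log N}{n}}\,|A|.
\]
If $n>8|S|^2r^2\log N$, then $|As\setminus A|<|A|/r$ for all $s$, as required. When $\cC_{G,S}$ is polynomially bounded, this condition holds for $n=r^3$ and all large $r$. The last assertion follows.
\end{proof}

\subsection{A group acting on canopy trees}
In this section we prove Theorem \ref{thm:gap}. Let $T$ be the set of pairs $(h,w)$, where $h\ge0$ is an integer, called the \emph{height}, and $w$ is an infinite binary word. For $h\ge1$, declare the children of $(h,w)$ to be $(h-1,0w)$ and $(h-1,1w)$. Each component of the resulting forest is a canopy tree: it is infinite, but each vertex has finitely many descendants. Let
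\[
Q=\{0,1,2,3,1',2',3'\}
\]
be a set of seven \emph{states}, and put $X=Q\times T$.

For $n\ge0$, a state $q$ and a binary word $u$ of length $|u|\le n$, define the \emph{box of rank $n$}
\[
[q,u]_n=\{(q,h-|u|,uw)\,:\,(h,w)\in T,\ h\ge n\}.
\]
We call $(h,w)$ the \emph{parameter} of the displayed point, and write $[q]_n$ when $u$ is empty. If $\Lambda$ is a set of disjoint boxes of the same rank, then $\Sym(\Lambda)$ acts faithfully on $X$: it permutes the boxes, preserves parameters, and fixes all other points. We regard $\Sym(\Lambda)$ as a subgroup of $\Sym(X)$. Note that $[q,u]_n$ is the disjoint union of $[q,u0]_{n+1}$ and $[q,u1]_{n+1}$. The transposition of two boxes is the product of the transpositions of their corresponding halves.

Let $S$ be the finite set of all transpositions of two boxes that have different states and the same rank $n\le2$. We define
\[
\Gamma=\langle S\rangle\le\Sym(X).
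\]
The generators of rank $0$ permute the states. For $q\ne q'$ and $e\in\{0,1\}$, let $\tau^e_{qq'}\in S$ be the transposition of $[q]_1$ and $[q',e]_1$. It exchanges $(q,h,w)$ and $(q',h-1,ew)$ for $h\ge1$. The orbits of $\Gamma$ are therefore the products of $Q$ with the components of $T$. In particular they are infinite.

\begin{lemma}\label{lem:upper}
We have $\cF_{\Gamma,S}(r)\le49r$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Take a vertex of height $m$, and let $A$ be the product of $Q$ with the finite subtree formed by this vertex and its descendants. Then $|A|=7(2^{m+1}-1)$. A generator moves the $T$-coordinate of a point up by at most two steps and then down. So it can remove a point from $A$ only if that point has height $m$ or $m-1$, and $|As\setminus A|\le21$. Choose the least $m$ with $2^{m+1}-1>3r$. Then $21r<|A|\le7(6r+1)$.
\end{proof}

The lower bounds depend on producing boxes of rank $n$ with words of length $O(n)$. Let $\alpha_n$ be the $3$-cycle $([0]_n\ [3]_n\ [3']_n)$. It permutes three states at all heights $h\ge n$ and does nothing at lower heights.

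\begin{lemma}\label{lem:alpha}
For every $n\ge1$ we have $\alpha_n\in\Gamma$ and $|\alpha_n|\le60n$.
\end{lemma}

\begin{proof}
For $n\le2$, the element $\alpha_n$ is a product of two generators. Let $n\ge3$ and $m=\lfloor n/3\rfloor$. We will construct a short element that distinguishes the heights in $[m,n)$ from the heights $h\ge n$, by sending a point down the tree and recording whether it bounces at the bottom.

Consider the involutions
\[
x=\tau^1_{31}\tau^0_{21}\tau^1_{3'1'}\tau^0_{2'1'},\qquad y=\tau^0_{12}\tau^0_{1'2'}.
\]
In each product the factors have disjoint supports. For $i=1,2$, let $\beta_i$ exchange the states $i$ and $i'$ at height $0$ and fix everything else. It is the product of a generator of rank $0$ and one of rank $1$. Put $\tilde x=x\beta_2$ and $\tilde y=y\beta_1$. All four elements $x,y,\tilde x,\tilde y$ fix the points of state $0$, and commute with the map $z\mapsto z'$ that exchanges primed and unprimed states.

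Fix $(h,w)$ with $h\ge1$, and put
\[
z_0=(3,h,w),\qquad z_k=(q_k,h-k,0^{k-1}1w)\quad(1\le k\le h),
\]
where $q_k=1$ for odd $k$ and $q_k=2$ for even $k$. For $k<h$, the points $z_k$ and $z_{k+1}$ are exchanged by $x$ if $k$ is even, and by $y$ if $k$ is odd. The point $z_0$ is fixed by $y$. The point $z_h$ is fixed by $x$ if $h$ is even, and by $y$ if $h$ is odd. The elements $\tilde x,\tilde y$ act on the $z_k$ in the same way, except that where $x$ or $y$ fixed $z_h$, the modified element exchanges $z_h$ and $z_h'$.

Let $g=xyx\cdots$ and $\tilde g=\tilde x\tilde y\tilde x\cdots$ be the alternating products with $n$ factors. Along the second word, the trajectory of $z_0$ crosses between $z_h$ and $z'_h$ for the first time at step $h+1$, and for the second time at step $3(h+1)$. If $h\ge m$, then $3(h+1)>n$. Hence $z_0\tilde g=z_0g$ when $h\ge n$, and $z_0\tilde g=(z_0g)'=z_0'g$ when $m\le h<n$.

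It follows that $W=\tilde gg^{-1}$ acts on the triple $\{0,3,3'\}\times\{(h,w)\}$ trivially if $h\ge n$, and as the transposition $(3\ 3')$ if $m\le h<n$. Conjugation by this transposition inverts the $3$-cycle on the triple, so
\[
\alpha_m\cdot W^{-1}\alpha_mW=\alpha_n^2=\alpha_n^{-1}.
\]
Since $|W|\le10n$, induction gives $|\alpha_n|\le2\cdot60m+20n\le60n$.
\end{proof}

\begin{proposition}\label{prop:alt}
There is a constant $C$ with the following property. For all $s\in S$ and $n\ge1$ there is a set $\Lambda$ of $2^{n+1}+2$ disjoint boxes of equal rank such that the group $A_{s,n}=\Alt(\Lambda)$ satisfies $s\in A_{s,n}\le\Gamma$, and every $3$-cycle of $A_{s,n}$ has length at most $Cn$.
\end{proposition}

\begin{proof}
Suppose that $s$ transposes $[i,u]_\rho$ and $[j,v]_\rho$. Put $m=\rho+n$, and choose two further states $k,l$. Let $\Lambda$ consist of $E=[k]_m$, $F=[l]_m$ and the boxes $[i,uz]_m$ and $[j,vz]_m$, where $z$ ranges over the binary words of length $n$. Then $s$ is a product of $2^n$ transpositions of $\Lambda$, so $s\in\Alt(\Lambda)$.

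Conjugating $\alpha_m$ by a permutation of the states shows that $(E\ F\ [q]_m)$ lies in $\Gamma$ and has length $O(m)$, for $q\in\{i,j\}$. Let $\{q,q'\}=\{i,j\}$, and let $z$ be a word of length less than $m$. The generator $\tau^e_{qq'}$ fixes $E$ and $F$ pointwise, and maps $[q,z]_m$ onto $[q',ez]_m$, preserving parameters. So at most $m$ further conjugations by generators produce any cycle $(E\ F\ Y)$ with $Y\in\Lambda\setminus\{E,F\}$. These cycles thus have length $O(m)=O(n)$.

Finally, an arbitrary $3$-cycle lies in the alternating group of a subset of $\Lambda$ that contains $E,F$ and has at most five elements. It is therefore a product of boundedly many cycles $(E\ F\ Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Lemma \ref{lem:upper} and Theorem \ref{thm:folner} give $\cC_{\Gamma,S}(r)\le(49r)^2$.

Next, let $H$ be any proper subgroup of $\Gamma$, and choose $s\in S\setminus H$. Then $H\cap A_{s,n}$ is a proper subgroup of $A_{s,n}$. By Claim \ref{clm:alt}, the $3$-cycles of $A_{s,n}$ cannot be covered by $2^{n-1}$ cosets of $H$. Hence $\cD_{\Gamma,S}(r)>2^{n-1}$ whenever $r\ge Cn$. Since also $\cD_{\Gamma,S}(1)\ge2$, the exponential lower bound follows.

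It remains to bound $\cC_{\Gamma,S}$ from below. Let $C_i=H_ix_i$, for $1\le i\le N$, be cosets of proper subgroups, with $N\ge2$. We first find a short element that lies in few of them, and then remove it from those one at a time.

Let $n=\lceil\frac12\log_2N\rceil$. Order $S$, choose independent uniform elements $g_s\in A_{s,n}$, and let $g$ be their ordered product. By Proposition \ref{prop:alt},
\[
|g|=O(n2^n)=O(\sqrt N\log N).
\]
Fix $i$. The groups $A_{s,n}$ generate $\Gamma$, so there is a first $s$ for which $A_{s,n}\not\le H_i$. The factors preceding $g_s$ belong to $H_i$. Conditionally on the factors following it, the event $g\in C_i$ confines $g_s$ to at most one coset of $H_i\cap A_{s,n}$. Therefore
\[
\mathbb P[g\in C_i]\le\frac1{[A_{s,n}:H_i\cap A_{s,n}]}\le2^{-n}.
\]
So we can fix $g$ that lies in at most $\sqrt N$ of the cosets.

Suppose that $g\in C_j$. Choose $s\in S\setminus H_j$ and put $m=\lceil\log_22N\rceil$. If $g\notin C_i$, then $C_ig^{-1}\cap A_{s,m}$ is empty or is a coset that does not contain the identity. By Claim \ref{clm:alt}, some $3$-cycle $\pi\in A_{s,m}$ lies outside all these sets and outside $H_j=C_jg^{-1}$. Thus $\pi g\notin C_j$, and $\pi g$ lies in no coset $C_i$ that did not already contain $g$. Moreover $|\pi|=O(\log N)$.

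After at most $\sqrt N$ such steps we reach an element of length $O(\sqrt N\log N)$ outside all the cosets. If they cover $B_r$, then $r=O(\sqrt N\log N)$, which gives the required lower bound on $N$.
\end{proof}

\subsection{The Grigorchuk group}
In this section we prove Theorem \ref{thm:grig}, using the notation of \S\ref{sec:grigprelim}. Words in $a,b,c,d$ are not assumed to be reduced, and a \emph{copy} of one word in another is an occurrence as a block of consecutive letters. Let $\|w\|$ be the number of letters $a$ in $w$. The element represented by $w$ has length at most $2\|w\|+1$.

Consider the usual substitution
\[
\sigma\colon\quad a\mapsto aca,\quad b\mapsto d,\quad c\mapsto b,\quad d\mapsto c.
\]
It doubles $\|w\|$. Let $\varphi\colon\cG\to\sD$ be the retraction given by (G2), followed by the automorphism of $\sD$ that exchanges $a$ and $d$. Thus $\ker\varphi=\sB$, $\varphi(a)=d$ and $\varphi(c)=\varphi(d)=a$. Checking on letters shows that $\sigma(w)$ represents $(\varphi(w),w)$. We will use the word
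\[
\omega=\sigma^3(a)=acabacadacabaca.
\]
The prefixes preceding its eight letters $a$ have images
\[
1,\quad da,\quad dad,\quad d,\quad a,\quad ada,\quad adad,\quad ad
\]
under $\varphi$. These are all the elements of $\sD$. The next lemma exploits this to make the lift of one word carry part of a second word at no cost.

\begin{lemma}\label{lem:merge}
Let $w_0,w_1$ represent $g_0,g_1\in\sB$, let $\ell\ge0$ be an integer, and suppose that $w_1$ contains $\ell+1$ disjoint copies of $\omega$. Then each of $(g_0,g_1)$ and $(g_1,g_0)$ is represented by a word $w$ with
\[
\|w\|\le2\|w_1\|+2(\|w_0\|-\ell)_++8,
\]
which contains a copy of $\sigma(w_1)$ with at most $\ell+1$ letters changed.
\end{lemma}

\begin{proof}
Write $w_0=w'w''$ with $\|w'\|=\min(\ell,\|w_0\|)$. Every block of $w'$ without a letter $a$ represents one of $1,b,d,bd$. Moving the letters $a$ and $d$ to the right, we see that $w'$ represents $yz$, where $z\in\sD$ and $y$ is a product of at most $\ell+1$ conjugates of $b$ by elements of $\sD$. Write $z$ as a word with $\|z\|\le2$. Note that $zw''$ represents an element of $\sB$.

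The word $\sigma(w_1)$ represents $(1,g_1)$. Select some letters $a$ of $w_1$, and let $u_1,u_2,\dots$ be the prefixes preceding them, in order. For each selected letter, change its image $aca=(d,a)$ into $aba=(bd,a)$. The second section is unaffected, and the first becomes
\[
\bigl(\varphi(u_1)b\varphi(u_1)^{-1}\bigr)\bigl(\varphi(u_2)b\varphi(u_2)^{-1}\bigr)\cdots.
\]
In each copy of $\omega$ we can select a letter $a$ for which $\varphi(u_i)$ is any prescribed element of $\sD$. So at most $\ell+1$ changes turn $\sigma(w_1)$ into a word for $(y,g_1)$.

Now append $a\sigma(zw'')a$, which represents $(zw'',1)$. The result represents $(g_0,g_1)$ and has at most $2\|w_1\|+2\|w''\|+6$ letters $a$. Conjugating by $a$ gives $(g_1,g_0)$.
\end{proof}

\begin{proposition}\label{prop:parallel}
There is $\gamma\in(0,1)$ such that for every set $V$ of vertices of level $j$ and every $g\in\langle t_v:v\in V\rangle$,
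\[
|g|\le2^{13+j}|V|^\gamma.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=2^{-11}$. As $\gamma\to1$, the function $1+x^\gamma-(1+x)^\gamma$ tends to $0$ uniformly on $[0,1]$. So we can fix $\gamma\in(0,1)$ with
\begin{equation}\label{eq:gamma}
1+(x^\gamma-\varepsilon)_+\le(1+x)^\gamma\qquad\text{for }0\le x\le1.
\end{equation}
We may assume that $k=|V|\ge1$. Let $L=2^{12+j}k^\gamma$. We show by induction on $j$ that $g$ is represented by a word $w$ such that
\begin{itemize}
\item[(i)] $\|w\|\le L-8$;
\item[(ii)] for $0\le i\le3$, the word $w$ contains at least $L/(2\cdot8^i)$ disjoint copies of $\sigma^i(a)$.
\end{itemize}
The proposition follows from (i). Given (i), we can always arrange the case $i=0$ of (ii) by appending copies of $aa$ until $\|w\|>L-10$.

If $j=0$, then $L=2^{12}$ and $g=t^e$ with $0\le e<8$. The word $\omega$ is a palindrome in involutions, so $\omega^2$ represents the identity. The word $(abab)^e\omega^{128}$ satisfies (i), and satisfies (ii) for $i=1,2,3$.

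Let $j\ge1$. The two halves of the tree contain $k_0$ and $k_1$ vertices of $V$, labelled so that $k_0\le k_1$. The corresponding sections $g_0,g_1$ of $g$ lie in $K_{j-1}\le\sB$. Put $L_m=2^{11+j}k_m^\gamma$ for $m=0,1$. Let $w_0,w_1$ be the words given by induction, with $w_0$ empty if $k_0=0$. Set $\ell=\lceil\varepsilon L_1\rceil$. Since $L_1\ge2^{12}$, we have $\ell+1\le L_1/1024$. By (ii), Lemma \ref{lem:merge} applies and gives a word $w$ for $g$. By \eqref{eq:gamma} with $x=k_0/k_1$,
\[
\|w\|\le2(L_1-8)+2(L_0-\varepsilon L_1)_++8\le L-8.
\]
Disjoint copies of $\sigma^i(a)$ in $w_1$ give disjoint copies of $\sigma^{i+1}(a)$ in $\sigma(w_1)$, and each changed letter destroys at most one of them. As $L\le4L_1$, for $0\le i\le2$ the number that remain is at least
\[
\frac{L_1}{2\cdot8^i}-\frac{L_1}{1024}\ge\frac{L_1}{4\cdot8^i}\ge\frac{L}{2\cdot8^{i+1}}.
\]
This proves (ii) and completes the induction.
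\end{proof}

We can now construct a short element outside $N$ given cosets. Roughly $N/2^j$ of them will remain to be avoided at level $j$. Treating these separately would cost order $N$ at each of $\log N$ levels. Proposition \ref{prop:parallel} makes the total cost linear.

\begin{proof}[Proof of Theorem \ref{thm:grig}]
At each point of the boundary of the tree, those of $b,c,d$ that move the point agree on it. All three fix $1^\infty$, whose orbit is infinite by (G1). The Schreier graph of this orbit is therefore a ray starting at $1^\infty$, up to loops and multiple edges. This gives the upper bound $r+1$.

For the lower bound, suppose that $H_1x_1,\dots,H_Nx_N$ cover $B_r$, where each $H_i$ has infinite index. By Claim \ref{clm:fg} we may assume that each $H_i$ is finitely generated. Put $J=\lceil\log_24N\rceil$ and $n=J+\kappa$, and define the integers
\[
e_i(j)=\min\bigl(J,\log_2[H_iK:H_iK_j]\bigr),\qquad \beta_i(j)=e_i(j+1)-e_i(j).
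\]
Then $e_i(0)=0$, and by Claim \ref{clm:index},
\begin{equation}\label{eq:e}
e_i(j)\ge J-(n-j)\quad\text{and}\quad0\le\beta_i(j)\le n-j\qquad\text{for }0\le j\le n.
\end{equation}

We define random elements $g_0=1$ and $g_{j+1}=u_jg_j$, with $u_j\in K_j$. Call $i$ \emph{active at time $j$} if $g_j\in H_iK_jx_i$. Since $K_j$ is normal, an index that is inactive at time $j$ stays inactive.

Suppose that $g_j$ has been chosen and that $i$ is active. Put $M_i=K_j\cap H_iK_{j+1}$. The elements $u_j\in K_j$ that keep $i$ active lie in one coset of $M_i$. The quotient $K_j/M_i$ is an abelian $2$-group of order
\[
[H_iK_j:H_iK_{j+1}]\ge2^{\beta_i(j)},
\]
and is generated by the images of the $t_v$ of level $j$. Choosing generators greedily, we find at most $\beta_i(j)$ vertices whose $t_v$ generate a subgroup of order at least $2^{\beta_i(j)}$ in this quotient. Let $V_j$ be the union of these sets of vertices over all active $i$. We take $u_j$ uniformly at random in the finite group $\langle t_v:v\in V_j\rangle$.

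The image of $u_j$ in $K_j/M_i$ is uniform on a subgroup of order at least $2^{\beta_i(j)}$. Thus $i$ stays active with conditional probability at most $2^{-\beta_i(j)}$, and by induction
\[
\mathbb P[\,i\text{ is active at time }j\,]\le2^{-e_i(j)}.
\]
Since $e_i(n)=J$, the probability that $g_n$ lies in one of the cosets is at most $N2^{-J}\le1/4$.

It remains to estimate $|g_n|$. By \eqref{eq:e}, for $1\le m\le n$,
\[
\mathbb E|V_{n-m}|\le\sum_i\beta_i(n-m)\,2^{-e_i(n-m)}\le Nm2^{m-J}\le m2^m.
\]
Proposition \ref{prop:parallel} and Jensen's inequality give
\[
\mathbb E|g_n|\le\sum_{m=1}^n2^{13+n-m}(m2^m)^\gamma\le2^{16+\kappa}N\sum_{m\ge1}m^\gamma2^{-(1-\gamma)m}=CN,
\]
where $C$ is a finite absolute constant because $\gamma<1$. By Markov's inequality, with probability at least $1/4$ the element $g_n$ has length at most $2CN$ and lies in none of the cosets. Hence $r<2CN$.
\end{proof}

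\subsection{Subgroups of infinite index in the pro-$p$ topology}
In this section we prove Theorem \ref{thm:prop}. The idea is that a random element is usually separated from a given coset by a subgroup of small index, and hence by a polynomial of small degree.

Put $J=\lceil\log_p2N\rceil$. By hypothesis, $G$ has a finite $p$-group quotient $P$ in which the image of every $H_i$ has index at least $p^J$. The images of the cosets cover the ball of radius $r$ in $P$, so we may assume that $G=P$. For each $i$ choose a chain of subgroups
\[
P=L_{i,0}>L_{i,1}>\dots>L_{i,J}\ge H_i,\qquad[P:L_{i,j}]=p^j.
\]

Let $z$ be uniform in $P$. Let $j_i$ be the least $j\le J$ with $z\notin L_{i,j}x_i$, if there is one. With probability at least $1-Np^{-J}\ge1/2$, all the $j_i$ are defined. Moreover $\mathbb P[j_i=j]=(p-1)p^{-j}$ for $1\le j\le J$. So the sum of $p^{j_i}$ over those $i$ for which $j_i$ is defined has expectation $(p-1)JN$. We can therefore fix $z$ for which all the $j_i$ are defined and
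\[
\sum_{i=1}^Np^{j_i}\le2(p-1)JN.
\]

Consider the $\F_p$-valued function
\[
f=\prod_{i=1}^N\bigl(1-\mathbf 1_{L_{i,j_i}x_i}\bigr).
\]
By parts (1) and (2) of Claim \ref{clm:poly}, its degree is less than $2(p-1)JN$. It vanishes on every $H_ix_i$, and hence on $B_r$, while $f(z)=1$. By part (3), its degree exceeds $r$. Thus $r<2(p-1)JN$. \qed

\end{document}
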